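# Forbidden words determine the links and delays of coupled map networks in optimal time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that all links and transmission delays of a weakly coupled network of piecewise linear chaotic maps can be read from the binary symbolic dynamics of one typical orbit. No synchronization, dynamical noise, or generating partition is needed. The method examines the other nodes at the moments when a given node produces a word that is forbidden for the isolated map. For $N$ nodes of bounded degree, delays up to $L$, and coupling strength $\varepsilon$, a record of length of order $L+\varepsilon^{-1}\log(NL)$ is both sufficient and necessary. The connection weights may vary in time, and small measurement errors are allowed. The same method finds all delays of a strongly coupled synchronous solution with one dominant delay from the symbols of a single node.

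## 1. Introduction

Symbolic dynamics describes an orbit by listing the cells of a partition that it visits [1]. Generating partitions lose no information, but they are hard to obtain for coupled systems [2]. A crude partition can be useful for a different reason: the dynamics may exclude some short words, so that their appearance reveals an outside influence [3].

Time delays in such influences change the collective behavior of a network [4], and their values are often unknown. Atay, Jalan and Jost [5] showed that the synchronous solutions of a delay-coupled network have forbidden words whose shape is set by the delays, and they proposed finding the delays by looking for missing words. Their theorem says that the true delays produce a missing word. It does not exclude false candidates or say how long one must observe, and it applies only to synchronized networks.

Later methods use ordinal patterns [6], transfer entropy [7,8], reservoir computing [9], or sparse regression [10], and have been tested numerically or experimentally. Rigorous guarantees are available for systems driven by fresh randomness. These include consistency for binary observations with Gaussian disturbances [11], recovery of lagged drivers in stochastic delay equations [12], and a sharp logarithmic observation time for weakly interacting Hawkes processes [13]. For deterministic systems, the guarantees in [14,15] use real-valued states. We know of no earlier finite-sample guarantee for delays inferred from the symbols of a deterministic orbit.

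Here we give such a guarantee for the partition used in [5], and show that it is optimal. Weak coupling makes a forbidden word of the isolated map appear with frequency of order $\varepsilon$. At these moments, the symbols of the driving nodes have a bias of order one, which is largest exactly at the true delay. This determines all delays of a synchronous solution with a dominant delay (Theorem 1). It also determines all links and delays of a weakly coupled network from $O(L+\varepsilon^{-1}\log(NL))$ time steps (Theorem 2). No procedure can improve this order (Theorem 3).

The main tool is a concentration inequality for rare events that is uniform in the network size and the delays. Its proof adapts the boundary estimates of Lasota–Yorke type used for undelayed lattices by Keller and Liverani [16], together with standard drift and martingale arguments [17,18]. We also borrow the space-time picture of delayed systems [19] and the idea of triggered averages [20]. Limit laws for rare events in undelayed lattices were studied in [21,22].

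## 2. Symbolic dynamics for delayed maps

Let $f:[0,1]\to[0,1]$ be continuous with $f(1)=0$. Suppose that $[0,1]$ splits into finitely many intervals, at least two, each of which is mapped affinely onto $[0,1]$. We call them *branches*. The tent map and all skew tent maps are examples. Write $\lambda>1$ and $\Lambda\ge2$ for the minimum and maximum of $|f'|$, and $-\mu$ for the slope of the last branch. This branch contains the fixed point $x^*=\mu/(1+\mu)$. Put $\nu=1-x^*<1/2$, and assign the symbols 1 and 2 to
$$S_1=[0,x^*],\qquad S_2=(x^*,1].\tag{1}$$
Since $f(S_2)=[0,x^*)$, the set $S_2$ is convexly self-avoiding in the sense of [5], and the word 22 is forbidden for $f$.

Both of our applications can be written as one scalar equation with a dominant lag $n\ge1$:
$$x_v=(1-\varepsilon_v)f(x_{v-n})+\sum_{u<v}\kappa_{vu}f(x_u),\qquad v\ge n.\tag{2}$$
The coefficients are nonnegative and, for a fixed integer $d\ge1$, satisfy
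$$\varepsilon_v=\sum_u\kappa_{vu}\le\varepsilon,\qquad \sum_v\kappa_{vu}\le d\varepsilon.\tag{3}$$
We call the indices *sites*, and their residue classes modulo $n$ *chains*. The history $x_u\in[0,1]$, $u<0$, is arbitrary and fixed. The initial values $x_0,\dots,x_{n-1}$ are independent and uniform on $[0,1]$, and they are the only source of randomness. Since $|x_v-f(x_{v-n})|\le\varepsilon$, we have
$$|x_{u+ln}-f^l(x_u)|\le\varepsilon\Lambda^l,\qquad u\ge0,\ l\ge1.\tag{4}$$

Let $X_u$ denote the solution with all $\kappa_{vu}=0$. Each $X_u$ is uniform, different chains are independent, and the branches visited along a chain are independent. The transfer operator of $f$ sends $1_{S_2}$ to $\mu^{-1}1_{S_1}$, so $1_{S_2}-\nu$ is an eigenfunction with eigenvalue $-1/\mu$. Hence
$$\mathbb P(X_u>x^*,\ X_{u+ln}>x^*)=\nu^2+\nu x^*(-\mu)^{-l}.\tag{5}$$

We now compare the statistics of $x$ and $X$. An *$a$-interval* is a nondegenerate interval whose endpoints lie in $\{0,1\}\cup[a,1-a]$. Throughout, $0<\delta<1$, and constants $C$ may change from line to line. They never depend on $n$, $\varepsilon$, the coefficients, the history, or the length of the record.

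**Proposition 1.** *Given an integer $r\ge0$ and $\ell,a,\eta>0$, there are $\varepsilon_0,C>0$, depending only on these numbers and on $f,d$, such that the following holds for $\varepsilon\le\varepsilon_0$. Let $0\le u_1<\dots<u_r<v$, with no $u_j$ on the chain of $v$. Let $A$ be an $a$-interval, and let $\psi_0,\dots,\psi_{K-1}:[0,1]^r\to[0,1]$ be $\ell$-Lipschitz in the maximum norm. Then, with probability at least $1-\delta$,*
$$\Big|\sum_{k<K}1_A(x_{v+kn})\,\psi_k(x_{u_1+kn},\dots,x_{u_r+kn})-|A|\sum_{k<K}\mathbb E\psi_k(X_{u_1},\dots,X_{u_r})\Big|\le\eta|A|K+C\log\frac2\delta.\tag{6}$$
*Moreover, $\mathbb E\sum_{k<K}1_A(x_{v+kn})\le2|A|K$. If $A=[0,1]$, the site $v$ may be omitted.*

The first error term is proportional to $|A|$, however short $A$ is. This will give the rate $\varepsilon^{-1}$. The proof occupies the rest of the section.

Decrease $a$ so that all interior branch endpoints lie in $[a,1-a]$. Choose a finite set of nonnegative *marked* sites, any two of which differ by at least $mn$ if they lie on the same chain. The integer $m$ will be fixed later. Each marked site carries an $a$-interval. For $u\ge0$, let the set $\mathcal C_u$ of *cuts* consist of:

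- the interior branch endpoints;
- the endpoints in $(0,1)$ of the interval at $u$, if $u$ is marked;
- the points 0 and 1, if $u<n$.

Let $\mathcal F_v$ be the finite partition of the cube of initial values according to the position of $x_u$ relative to $\mathcal C_u$, for all $0\le u<v$. Null sets are ignored. Put $\gamma=\lambda^{1/4}$.

**Lemma 1.** *For small $\varepsilon$ there are deterministic numbers $G_{uv}\ge0$, $0\le u<v$, with*
$$\sum_u\gamma^{2(v-u)/n}G_{uv}\le C,\qquad \sum_{u\not\equiv v\ (\mathrm{mod}\ n)}\gamma^{2(v-u)/n}G_{uv}\le C\varepsilon,\tag{7}$$
*where $C=C(f,d)$, and with the following property. Every cell of $\mathcal F_v$ is a convex polytope on which $x_0,\dots,x_v$ are affine. For each cell there is a vector $\xi\in\mathbb R^n$ such that $\partial_\xi x_v=1$ and $|\partial_\xi x_u|\le G_{uv}$ on the cell, for $0\le u<v$.*

*Proof.* On a cell of $\mathcal F_v$, each $x_u$ with $0\le u<v$ stays in one branch, whose slope we call $f'_u$. Thus $x_0,\dots,x_v$ are affine there. Once $\xi$ is found, $x_v$ is nonconstant, and cutting along its level sets gives the polytopes of $\mathcal F_{v+1}$. For $v<n$, take the $v$th coordinate vector and $G_{uv}=0$.

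For $v\ge n$, consider unknowns $\zeta_u$, $0\le u\le v-n$, and set all other $\zeta_u$ to zero. Impose
$$(1-\varepsilon_{u+n})\zeta_u+\sum_{p<u+n}\kappa_{u+n,p}\zeta_p=\begin{cases}1,&u=v-n,\\ \zeta_{u+n}/f'_{u+n},&0\le u<v-n.\end{cases}$$
Given a solution, put $\xi_u=\zeta_u/f'_u$ for $0\le u<n$. Induction in (2) gives $\partial_\xi f(x_u)=\zeta_u$ for $u<v$, and $\partial_\xi x_v=1$.

Solve the $u$th equation for the $\zeta_u$ in its first term. The matrix of the resulting fixed point problem is bounded entrywise in modulus by $Q_0+Q_1$, where
$$(Q_0z)_u=\frac{z_{u+n}}{(1-\varepsilon)\lambda},\qquad (Q_1z)_u=\frac1{1-\varepsilon}\sum_{p<u+n}\kappa_{u+n,p}z_p.$$
In the norm $\|z\|=\sum_u\gamma^{2(v-u)/n}|z_u|$, condition (3) gives
$$\|Q_0\|\le\frac{\gamma^{-2}}{1-\varepsilon},\qquad \|Q_1\|\le\frac{\gamma^2d\varepsilon}{1-\varepsilon}.$$
For small $\varepsilon$ their sum is at most $1/\gamma$. So a solution exists, and its modulus is bounded entrywise by
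$$G_{\cdot v}=(1-\varepsilon)^{-1}(\mathrm{Id}-Q_0-Q_1)^{-1}e_{v-n},$$
extended by zero to $v-n<u<v$. This vector has bounded norm. Dropping $Q_1$ changes it by at most $C\varepsilon$ in norm and leaves a vector supported on the chain of $v$. This proves (7). ∎

Next we measure the boundaries of the cells. For $0\le u<v$, define
$$\beta_u^v=\sum_{c\in\mathcal C_u}\lim_{z\downarrow0}z^{-1}\,\mathbb P(|x_u-c|<z\mid\mathcal F_v).$$
On a cell $P$, the term for $c$ equals the $(n-1)$-dimensional volume of $\overline P\cap\{x_u=c\}$, divided by $|P|\,|\nabla x_u|$. Since the partitions are finite, $\mathbb E[\beta_u^{v+1}\mid\mathcal F_v]=\beta_u^v$ for $u<v$.

Put $H_{uv}=G_{uv}\min(1,\varepsilon\Lambda^l)$ if $u=v-ln$ is unmarked, and $H_{uv}=G_{uv}$ in all other cases. Set $Z_v=\sum_uH_{uv}\beta_u^v$. We claim that, for any $a'>0$ and any $a'$-interval $A$,
$$\big|\mathbb P(x_v\in A\mid\mathcal F_v)-|A|\big|\le|A|Z_v/a'.\tag{8}$$
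For $v<n$ the left side is zero. For $v\ge n$, let
$$g(x)=\int_0^x\big(1_A(y)-|A|\big)\,dy,\qquad \phi(x)=\min(x,1-x).$$
Then $|g|\le|A|\phi/a'$. Indeed, if $A\subset[a',1-a']$, then $|g|\le|A|$ on $[a',1-a']$ and $|g|=|A|\phi$ outside it. Otherwise $|A|\ge a'$ and $|g|\le\phi$.

On a cell $P$, the left side of (8) is the modulus of $|P|^{-1}\int_P\partial_\xi[g(x_v)]$. Every facet of $P$ lies in a hyperplane $\{x_u=c\}$ with $0\le u<v$ and $c\in\mathcal C_u$. By the divergence theorem, the facets belonging to $u$ contribute at most $G_{uv}\beta_u^v$ times the supremum of $|g(x_v)|$ over them. If $u=v-ln$ is unmarked, then $c$ is a branch endpoint, so $f^l(c)\in\{0,1\}$. By (4), $\phi(x_v)\le\varepsilon\Lambda^l$ on these facets. On all other facets we use $\phi\le1$. This proves (8).

Apply (8), with $a'=a/2$, to small intervals around the cuts. For $v<n$, use instead that $x_v$ is uniform and independent of $\mathcal F_v$. We obtain a constant $B=B(f,a)$ such that
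$$\mathbb E[\beta_v^{v+1}\mid\mathcal F_v]\le B(1+Z_v).\tag{9}$$

**Lemma 2.** *Put $c_0=(1-\gamma^{-1})/2$. Given $a,\eta>0$, there are $m$ and $\varepsilon_0$, depending only on $a,\eta,f,d$, such that the following holds for $\varepsilon\le\varepsilon_0$. Let $\mathcal T$ be a set of marked sites on one chain, all carrying the interval $A$, and let $\pi_v=\mathbb P(x_v\in A\mid\mathcal F_v)$. Then*
$$\mathbb E\exp\Big(c_0\sum_{v\in\mathcal T}\big|\pi_v-|A|\big|\Big)\le\exp\big(c_0\eta|A|\,|\mathcal T|\big).\tag{10}$$

*Proof.* Write $\tilde H_{uv}=\gamma^{(v-u)/n}H_{uv}$. By (7), $\sum_u\tilde H_{uv}\le C$. Within this sum:

- sites off the chain of $v$ contribute at most $C\varepsilon$;
- sites $v-ln$ with $l\ge m$ contribute at most $C\gamma^{-m}$;
- unmarked sites $v-ln$ with $l<m$ contribute at most $C\varepsilon\Lambda^m$.

Hence, with $h=C(\gamma^{-m}+\varepsilon\Lambda^m)$,
$$\sum_{u\text{ unmarked}}\tilde H_{uv}\le h\ \text{ for all }v,\qquad \sum_{u\text{ marked}}\tilde H_{uv}\le h\ \text{ for marked }v.$$
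We can make $h$ as small as we wish by choosing first $m$ and then $\varepsilon_0$.

Set $\rho_u=0$ for $u\ge\max\mathcal T$, and define by downward recursion
$$\omega_v=1_{\mathcal T}(v)+B\rho_v,\qquad \rho_u=\sum_{v>u}\tilde H_{uv}\omega_v\quad(u\ge0).$$
Let $R=\sum_u\rho_u$ and $\Omega=\sum_v\omega_v=|\mathcal T|+BR$. The unmarked sites contribute at most $h\Omega$ to $R$. The marked sites therefore contribute at most $h\Omega+CBh\Omega$. Thus $R\le(2+CB)h(|\mathcal T|+BR)$, and for small $h$ we get
$$BR\le c_0a\eta|\mathcal T|.\tag{11}$$

Now define
$$V_w=\sum_{0\le u<w}\ \sum_{v\ge w}\gamma^{(v-w)/n}H_{uv}\,\omega_v\,\beta_u^w.$$
Then $V_0=0$, and $V_w\ge Z_w$ for $w\in\mathcal T$. The martingale property of $\beta$ and (9) give
$$\gamma^{1/n}\,\mathbb E[V_{w+1}\mid\mathcal F_w]\le V_w-\omega_wZ_w+B\rho_w(1+Z_w)\le V_w+B\rho_w.$$
List $\mathcal T$ as $w_1<\dots<w_K$, and put $w_0=0$ and $w_{K+1}=w_K+n$. With $\alpha=|A|/a$, set
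$$U_k=\alpha V_{w_k},\qquad b_k=\alpha B\sum_{w_k\le u<w_{k+1}}\rho_u.$$
Then $\mathbb EU_1\le b_0$. For $k\ge1$ we have $w_{k+1}-w_k\ge n$, so
$$\mathbb E[1+U_{k+1}\mid\mathcal F_{w_k}]\le1+\gamma^{-1}U_k+b_k\le(1+U_k)\exp\big(b_k-c_0\min(1,U_k)\big).$$
The last step uses $U/(1+U)\ge\frac12\min(1,U)$. Iterating gives
$$\mathbb E\exp\Big(c_0\sum_{k=1}^K\min(1,U_k)\Big)\le e^{\alpha BR}.$$
By (8), $|\pi_{w_k}-|A||\le\min(1,U_k)$. Now (11) yields (10). ∎

*Proof of Proposition 1.* We may assume that $\eta$ is small. In the setting of Lemma 2, let $y_v\in[0,1]$ be $\mathcal F_v$-measurable. The variable $1_A(x_v)$ is $\mathcal F_{v+1}$-measurable, and for $|s|\le1$,
$$\mathbb E\big[e^{sy_v1_A(x_v)}\mid\mathcal F_v\big]\le\exp(sy_v\pi_v+s^2\pi_v).$$
Iterate this with $s=\pm\eta$, and apply Markov's inequality to the result and to (10). After renaming $\eta$, we find that with probability at least $1-\delta$,
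$$\Big|\sum_{v\in\mathcal T}y_v\big(1_A(x_v)-|A|\big)\Big|\le\eta|A|\,|\mathcal T|+C\log\frac2\delta.\tag{12}$$
Jensen's inequality in (10) also gives $\mathbb E\sum_{v\in\mathcal T}1_A(x_v)\le2|A|\,|\mathcal T|$. Splitting the indices $k$ into residue classes modulo $m$ proves the expectation bound and the case $r=0$.

Suppose next that any two of the $u_j$ on a common chain differ by at least $mn$. Say that $k\ne k'$ conflict if the translates of $\{u_1,\dots,u_r,v\}$ by $kn$ and $k'n$ come within distance less than $mn$. Each index has at most $2m(r+1)^2$ conflicts. Hence the indices split into at most $2m(r+1)^2+1$ classes without conflicts.

Fix $a$-intervals $A_1,\dots,A_r$ and numbers $z_k\in[0,1]$. For one class, mark all the translated sites, with the corresponding intervals. Apply (12) to the translates of $v,u_r,\dots,u_1$ in turn, each time using $z_k$ times the product of the earlier indicators as the weight. Every error after the first is multiplied by at most $|A|$. Summing over the classes gives, with probability at least $1-\delta$,
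$$\Big|\sum_{k<K}z_k\Big(1_A(x_{v+kn})\prod_j1_{A_j}(x_{u_j+kn})-|A|\prod_j|A_j|\Big)\Big|\le(r+1)\eta|A|K+C\log\frac2\delta.\tag{13}$$
If $A=[0,1]$, the site $v$ is simply left out of this argument.

Choose an integer $J\ge\ell/\eta$, and approximate each $\psi_k$ within $\eta$ by a function that is constant on the $J^r$ cubes of side $1/J$. Apply (13) to each cube, with $\min(a,1/J)$ and $\eta J^{-r}$ in place of $a$ and $\eta$. This fixes $m$, which we enlarge so that $\ell\lambda^{-m}\le\eta$. The approximation changes the sum in (6) by at most $\eta\sum_k1_A(x_{v+kn})$, which is controlled by the case $r=0$. We obtain (6), with a fixed multiple of $\eta$, and with $\int\psi_k$ in place of the expectation.

These last two quantities differ by at most $\ell\lambda^{-m}$. To see this, replace each $X_{u_j}$ by a point with the same first $m$ branches and an independent uniform $m$th image. The points move by at most $\lambda^{-m}$ and become independent and uniform.

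It remains to treat the case $u_{j'}=u_j+ln$ with $1\le l<m$. We use induction on $r$. Replace the argument $x_{u_{j'}+kn}$ by $f^l(x_{u_j+kn})$. This produces $\ell\Lambda^m$-Lipschitz functions of $r-1$ variables with the same expectations. By (4), the sum changes by at most $\ell\varepsilon\Lambda^m\sum_k1_A(x_{v+kn})$. For small $\varepsilon$, the induction hypothesis and the case $r=0$ complete the proof. ∎

## 3. Forbidden words and the values of the delays

We now use occurrences of the word 22 along a chain to locate its inputs. Fix a site $v$ and a set $\mathcal Q$ of candidate sites in $[n,v)$, none on the chain of $v$. Let $\mathcal P\subset\mathcal Q$ be a nonempty set of sites on pairwise different chains. Assume that, for $0\le k<K$, the nonzero coefficients $\kappa_{v+kn,u}$ are exactly those with $u=p+kn$, $p\in\mathcal P$, and that each is at least $\varepsilon/d$. In particular, $|\mathcal P|\le d$.

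We allow measurement errors. The symbols $s_u$ have *accuracy $\theta$* if they agree with (1) whenever $|x_u-x^*|>\theta\varepsilon$. The remaining symbols may be chosen adversarially. Define
$$D_k=1\{s_{v+(k-1)n}=s_{v+kn}=2\},\qquad D=\sum_{k<K}D_k,\qquad \Delta(q)=\sum_{k<K}D_k\big(1\{s_{q+(k+1)n}=2\}-\nu\big),\tag{14}$$
and put
$$\Gamma=\frac{\nu^{d+1}(1-1/\mu)^2}{2d}.$$

**Rule.** On each chain that meets $\mathcal Q$, take a candidate $q$ that maximizes $\Delta(q)$. Accept it if $\Delta(q)>\Gamma D$.

The rule requires no knowledge of $\varepsilon$ or of the weights.

**Proposition 2.** *There are $\varepsilon_0,\theta,C>0$, depending only on $f$ and $d$, with the following property. If $0<\varepsilon\le\varepsilon_0$, the symbols have accuracy $\theta$, and $K\ge C\varepsilon^{-1}\log(2|\mathcal Q|/\delta)$, then the rule accepts exactly the sites of $\mathcal P$ with probability at least $1-\delta$.*

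*Proof.* Write $\sigma_{pk}=\kappa_{v+kn,p+kn}/\varepsilon$, and define
$$I_k=\sum_{p\in\mathcal P}\sigma_{pk}(X_{p+n}-x^*),$$
$$\bar D=\frac1K\sum_{k<K}\mathbb E(I_k)_+,\qquad \bar\Delta(q)=\frac1K\sum_{k<K}\mathbb E\big[(I_k)_+(1\{X_{q+n}>x^*\}-\nu)\big].$$
We first show that, for any $\eta>0$ and suitable $\varepsilon_0,\theta,C$, with probability at least $1-\delta$,
$$\Big|\frac{\mu D}{\varepsilon K}-\bar D\Big|\le\eta,\qquad \Big|\frac{\mu\Delta(q)}{\varepsilon K}-\bar\Delta(q)\Big|\le\eta\quad\text{for all }q\in\mathcal Q.\tag{15}$$

Fix $q$ and $k$, and put
$$y=\frac{x_{v+(k-1)n}-x^*}{\varepsilon},\qquad \hat I=\sum_p\sigma_{pk}\big(f^2(x_{p+(k-1)n})-x^*\big),\qquad \hat Y=f^2(x_{q+(k-1)n}).$$
Note that $-1\le\hat I\le\nu$. By (4), $x_{q+(k+1)n}=\hat Y+O(\varepsilon)$. If $x_{v+(k-1)n}$ lies in the last branch, then (2) and (4) give
$$\frac{x_{v+kn}-x^*}{\varepsilon}=\hat I-(1-\varepsilon_{v+kn})\mu y+O(\varepsilon).$$
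Consequently, when $\varepsilon$ and $\theta$ are small compared with $\eta$,
$$\eta<y<\hat I/\mu-\eta\quad\Longrightarrow\quad D_k=1\quad\Longrightarrow\quad-\eta<y\le\hat I/\mu+\eta.$$

Let $\varphi(z)=\min(1,z_+/\eta)$ and $A_i=x^*+\varepsilon\eta\,(i,i+1]$ for integers $-1\le i\le1/\eta$. The product $D_k1\{s_{q+(k+1)n}=2\}$ then lies between
$$\sum_{i\ge1}1_{A_i}(x_{v+(k-1)n})\,\varphi\big(\hat I/\mu-(i+2)\eta\big)\,\varphi(\hat Y-x^*-\eta)$$
and
$$\sum_{i\ge-1}1_{A_i}(x_{v+(k-1)n})\,\varphi\big(\hat I/\mu-(i-2)\eta\big)\,\varphi(\hat Y-x^*+2\eta).$$
Each term has the form required in Proposition 1. Its last site is $v-n$, its other sites are $q-n$ and the $p-n$, and we may take $a=\nu/2$. There are $O(1/\eta)$ terms, and $|A_i|=\varepsilon\eta$.

The sums $\eta\sum_i\varphi(\hat I/\mu-(i\pm2)\eta)$ equal $\hat I_+/\mu+O(\eta)$. In the uncoupled system $\hat Y$ is uniform, so replacing the last factor by $1\{\hat Y>x^*\}$ also costs $O(\eta)$. Thus, with probability at least $1-\delta/(2|\mathcal Q|)$,
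$$\sum_kD_k1\{s_{q+(k+1)n}=2\}=\frac\varepsilon\mu\sum_k\mathbb E\big[(I_k)_+1\{X_{q+n}>x^*\}\big]+O(\eta)\varepsilon K+O_\eta\Big(\log\frac{2|\mathcal Q|}{\delta}\Big).$$
The same argument without the last factor treats $D$. A union bound and a smaller choice of $\eta$ give (15).

Next we compare the limiting values. If the chain of $q$ contains no site of $\mathcal P$, then $\bar\Delta(q)=0$ by independence. We claim that, for $p\in\mathcal P$,
$$\bar\Delta(p)\ge\Gamma,\qquad \bar\Delta(p)-\bar\Delta(q)\ge\Gamma\quad\text{for }q\equiv p\ (\mathrm{mod}\ n),\ q\ne p.\tag{16}$$
Let $Y=X_{p+n}$. For the first inequality, let $Y'$ be uniform and independent of everything else. For the second, let $Y'=X_{q+n}$. In both cases it suffices to prove, for each $k$, that
$$\mathbb E\big[(I_k)_+(1_{Y>x^*}-1_{Y'>x^*})\big]\ge\Gamma.$$
The other terms of $I_k$ are independent of $(Y,Y')$. Averaging $(I_k)_+$ over them gives a nondecreasing function $F(Y)$. Since $Y$ and $Y'$ have the same distribution, the expectation equals
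$$\mathbb E\big[(F(Y)-F(x^*))(1_{Y>x^*}-1_{Y'>x^*})\big],$$
whose integrand is nonnegative.

The other terms of $I_k$ are all positive with probability at least $\nu^{d-1}$. Therefore
$$F(Y)-F(x^*)\ge\frac{\nu^{d-1}}d(Y-x^*)\qquad\text{when }Y>x^*.$$
By (5), or by independence, the event $E=\{Y>x^*\ge Y'\}$ has probability at least $\nu x^*(1-\mu^{-2})=\nu(1-1/\mu)$. As $Y$ is uniform, $\mathbb E[(Y-x^*)1_E]\ge\mathbb P(E)^2/2$. These bounds give (16).

Finally, $\Gamma\le\bar\Delta(p)\le\bar D\le\nu<1/2$. Take $\eta=\Gamma^2/4$ in (15). On the chain of $p\in\mathcal P$, the unique maximizer is $p$ because $2\eta<\Gamma$. It is accepted because $\Gamma-\eta>\Gamma(\frac12+\eta)$. On every other chain the maximizer is rejected, because $\eta<\Gamma(\Gamma-\eta)$. ∎

Our first application is to the equation
$$x(t+1)=\sum_{\tau=0}^L\varepsilon_\tau f(x(t-\tau)),\qquad \varepsilon_\tau\ge0,\quad\sum_\tau\varepsilon_\tau=1,\tag{17}$$
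which governs the synchronous solutions of networks with multiple delays [5]. Its *delays* are the $\tau$ with $\varepsilon_\tau>0$. Suppose that one delay $\tau^*$ has weight $1-\varepsilon$ and that the others have weight at least $\varepsilon/d$. Suppose also that the delays are distinct modulo $n=\tau^*+1$, which is automatic if $\tau^*$ is the largest. Take $x(0),\dots,x(n-1)$ independent and uniform, with arbitrary earlier values.

**Theorem 1.** *There are $\varepsilon_0,\theta,C>0$, depending only on $f$ and $d$, such that the following holds for $0<\varepsilon\le\varepsilon_0$. All delays of (17) can be determined, with probability at least $1-\delta$, from symbols $s(0),\dots,s(T)$ of accuracy $\theta$, provided that*
$$T\ge C\big[L+n\,\varepsilon^{-1}\log(2L/\delta)\big].$$

*Proof.* Equation (17) is a case of (2). For $1\le l\le L+1$, let $M(l)$ be the fraction of times $0\le t<T-L$ with $s(t)=s(t+l)=2$. Split these times into chains, bound the indicators above and below by Lipschitz functions, and apply Proposition 1 with $A=[0,1]$. With probability at least $1-\delta/2$, every $M(l)$ is then within $\nu^2(1-\mu^{-2})/3$ of its uncoupled value.

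By (5) and independence of the chains, that value is zero for $l=n$ and at least $\nu^2(1-\mu^{-2})$ otherwise. So the minimizer of $M$ is $n$, which gives $\tau^*$. Now apply Proposition 2 with $v=L+1+n$, $K=\lfloor(T-v)/n\rfloor$, and candidates $v-1-\tau$ for $0\le\tau\le L$, $\tau\not\equiv\tau^*\pmod n$. The accepted sites give the remaining delays. ∎

This regime includes stable synchrony. In an all-to-all network of $N$ nodes with a common delay and coupling strength $1-\varepsilon$, subtracting the equations of two nodes shows that they converge to each other when $\Lambda(\varepsilon+1/(N-1))<1$. Theorem 1 concerns the synchronous solution itself.

## 4. Coupled map networks with multiple delays

We next drop synchrony altogether and consider
$$x_i(t+1)=f(x_i(t))+\sum_{j\ne i}\kappa_{ij}(t)\big[f(x_j(t-\tau_{ij}))-f(x_i(t))\big],\qquad 0\le i<N.\tag{18}$$
Here $N\ge2$, $L\ge1$, and the delays are integers with $0\le\tau_{ij}\le L$. The model of [5] has $\kappa_{ij}=\varepsilon a_{ij}/k_i$, where $k_i=\sum_ja_{ij}$. We allow any prescribed time dependence of the weights, subject to three conditions:

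- For each ordered pair, either $\kappa_{ij}\equiv0$, or $\kappa_{ij}(t)\ge\varepsilon/d$ for all $t$. In the second case there is a *link* from $j$ to $i$.
- $\sum_j\kappa_{ij}(t)\le\varepsilon$ for all $i$ and $t$.
- Each node has at most $d$ outgoing links.

The values $x_i(0)$ are independent and uniform, and the history before time 0 is arbitrary. From the symbols $s_i(t)$, $0\le t\le T$, form
$$D_i=\sum_{t=L+1}^{T-1}1\{s_i(t)=s_i(t+1)=2\},$$
$$\Delta_{ij}(\tau)=\sum_{t=L+1}^{T-1}1\{s_i(t)=s_i(t+1)=2\}\big(1\{s_j(t+1-\tau)=2\}-\nu\big).$$
For $j\ne i$, declare a link from $j$ to $i$ if $\max_{0\le\tau\le L}\Delta_{ij}(\tau)>\Gamma D_i$, and take a maximizing $\tau$ as its delay.

**Theorem 2.** *There are $\varepsilon_0,\theta,C>0$, depending only on $f$ and $d$, such that the following holds for $0<\varepsilon\le\varepsilon_0$. If*
$$T\ge L+C\varepsilon^{-1}\log(NL/\delta),$$
*then, with probability at least $1-\delta$, this procedure returns exactly the links of (18) and the delay of every link. For Lebesgue almost every initial condition, it is correct for all sufficiently large $T$. If every node has an incoming link, the same conclusions hold for symbols of accuracy $\theta$.*

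*Proof.* Put $n=N$ and $x_{tN+i}=x_i(t)$. Then (18) takes the form (2), the chains are the nodes, and (3) holds.

If node $i$ has no incoming link, it never produces the word 22. Then $D_i=\Delta_{ij}(\tau)=0$, and no link into $i$ is declared. Otherwise, apply Proposition 2 with failure probability $\delta/N$, with $v=(L+2)N+i$ and $K=T-L-1$, and with
$$\mathcal Q=\{(L+1-\tau)N+j:\ j\ne i,\ 0\le\tau\le L\}.$$
The inputs of $v$ lie on different chains, since each link has one delay. The quantities (14) are exactly $D_i$ and $\Delta_{ij}(\tau)$. A union bound over $i$ proves the first assertion, including its version with measurement errors.

The failure probability at time $T$ is thus at most $NL\,e^{-\varepsilon(T-L)/C}$. This is summable in $T$, and the Borel–Cantelli lemma gives the almost sure statement. ∎

The decision about a link uses only the symbols of its two endpoints. Common drivers and indirect paths produce no false links, even when the intermediate nodes are not observed.

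## 5. Length of the record

The bound of Theorem 2 has the right order in $N$, $L$ and $\varepsilon$ simultaneously. This is already forced by networks with one link.

**Theorem 3.** *There are $c,\varepsilon_0>0$, depending only on $f$, such that the following holds for $0<\varepsilon\le\varepsilon_0$, $N\ge2$ and $L\ge1$. Suppose that a procedure finds the link and its delay from the exact symbols $s_i(t)$, $0\le t\le T$, with probability at least $2/3$, for every history and every network (18) with a single link of weight $\varepsilon$. Then*
$$T\ge c\big[L+\varepsilon^{-1}\log(NL)\big].$$

*Proof.* Fix a constant history. If $T<L$, the delays $L-1$ and $L$ give identical records. Hence $T\ge L$.

Now consider the $M=(N-1)(L+1)$ networks whose link goes from some $j\ne0$ to node 0, with delay $\tau$. The orbits of the nodes other than 0 do not depend on $(j,\tau)$. Condition on these orbits, and on any internal randomness of the procedure.

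Let $\mathbf b=(b_0,\dots,b_{T-1})$ list the branches visited by $x_0(t)$, and let $z=x_0(T)$. On each set where $\mathbf b$ is fixed, $z$ is an affine function of $x_0(0)$. So, for every $(j,\tau)$, the density of $(\mathbf b,z)$ is at most
$$(1-\varepsilon)^{-T}\prod_{t<T}|f'_{b_t}|^{-1},\tag{19}$$
where $f'_b$ is the slope of branch $b$. The product in (19) is itself a probability density on the pairs $(\mathbf b,z)$.

Let $\tilde x(t)$ be the orbit of the isolated map with branches $\mathbf b$ and endpoint $\tilde x(T)=z$. We have
$$|x_0(t)-\tilde x(t)|\le\lambda^{-1}\big(\varepsilon+|x_0(t+1)-\tilde x(t+1)|\big),$$
and therefore $|x_0(t)-\tilde x(t)|\le\varepsilon':=\varepsilon/(\lambda-1)$. Let $R$ count the times $t\le T$ with $|\tilde x(t)-x^*|\le\varepsilon'$. This number depends only on $(\mathbf b,z)$. At all other times, $x_0(t)$ and $\tilde x(t)$ have the same symbol.

Thus, for fixed $(\mathbf b,z)$, at most $2^R$ records are possible, and the procedure can be correct for at most $2^R$ of the networks. By (19), for every $R_0$,
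$$\sum_{(j,\tau)}\mathbb P_{j,\tau}(\text{correct},\ R\le R_0)\le(1-\varepsilon)^{-T}2^{R_0}.$$
This bound persists when the conditioning is removed.

At each time counted by $R$, we have $|x_0(t)-x^*|\le2\varepsilon'$. Proposition 1 therefore gives $\mathbb E_{j,\tau}R\le8\varepsilon'(T+1)\le16\varepsilon'T$. With $R_0=192\varepsilon'T$, the probability that $R>R_0$ is at most $1/12$. Averaging over the $M$ networks yields
$$\frac23\le\frac1{12}+\frac{e^{C\varepsilon T}}M.$$
Since $M\ge\max(2,NL/2)$, it follows that $\varepsilon T\ge c\log(NL)$. Together with $T\ge L$, this proves the theorem. ∎

## 6. Discussion and conclusion

The avoiding sets of [5] give a necessary condition on the delays of a synchronized network. We have shown that the same partition carries enough information to identify all delays, and that at weak coupling it also identifies the graph without any synchrony. For fixed $f$, $d$ and confidence level, the shortest sufficient record for a network has length of order $L+\varepsilon^{-1}\log(NL)$. The dependence on $1/\varepsilon$ is linear because the word 22 has no background occurrences in the isolated map, so each occurrence carries information about the input.

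Some restriction on the coupling is necessary in Theorem 2. Take the tent map, zero delays, and links of weight $\varepsilon>1/2$. Compare the network with links $0\to1$, $0\to2$ to the one with links $0\to1$, $1\to2$. In both, $e_i=|x_i-x_0|$ satisfies
$$e_1(t+1)\le2(1-\varepsilon)e_1(t),\qquad e_2(t+1)\le2(1-\varepsilon)e_2(t)+2e_1(t).$$
Initial differences of at most $\eta$ therefore remain below $C_\varepsilon\eta\vartheta^t$ for some $\vartheta<1$. Since $x_0(t)$ is uniform, it ever comes this close to $x^*$ with probability at most $2C_\varepsilon\eta/(1-\vartheta)$, which is less than 1 for small $\eta$. So the two networks have identical infinite records on a set of initial conditions of positive measure. No procedure can then be almost surely correct for both.

The assumption that the inputs lie on different chains also matters for our rule. For the tent map, two consecutive inputs from one chain with relative weights $2/3$ and $1/3$ give $I_k=\frac23Y+\frac13f(Y)-\frac23\le0$. The leading term in the frequency of the word 22 then vanishes.

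We have not computed $\varepsilon_0$ or optimized the dependence on $d$, and we do not claim that the length in Theorem 1 is optimal. Intermediate coupling strengths, nonlinear branches, nodes of unbounded degree, and time-varying delays are not covered. Neither is the single-node test for synchronization proposed in [5]. Among these, the extension to nonlinear expanding maps seems closest, since it calls for distortion estimates in (8) while the monotonicity argument behind (16) does not depend on linear branches.
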